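\documentclass[amsmath,amssymb,pra,twocolumn]{revtex4-1}

\begin{document}

\title{Exactly unidirectional coupling between a nanofiber-guided light field and an atom with an electric quadrupole transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how to make the coupling between a nanofiber-guided light field and an electric quadrupole transition exactly unidirectional. We prove that, for every single-mode fiber with index ratio at most 2 and every atomic distance, a static electric field can cancel the coupling of the $M'-M=2$ transition to both modes of either chosen direction while the opposite direction stays coupled. We show that no pure dipole or pure quadrupole transition can be unidirectional over an interval of distances, and that exactly one combination of the two can. Oscillating axial fields realize this combination on the $M'=M$ transition. The resonant Rabi frequency for backward light then vanishes at all atomic positions and for all polarizations at once, and spin-orbit coupling of light plays no part. We also find that the directionality of pure multipole transitions does not keep growing exponentially with their order. For a transverse quantization axis the asymmetry parameter tends to $\tanh 2\beta r$, where $\beta$ is the propagation constant and $r$ is the distance from the fiber axis.
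\end{abstract}

\maketitle

\section{Introduction}

It is well established that an atom with a rotating dipole couples unequally to the two propagation directions of a nanofiber, because the transverse spin of guided light is locked to its direction \cite{Petersen,Mitsch,Fam2014,Lodahl}. An elliptical dipole matched to the local polarization can make the coupling exactly unidirectional at a chosen point \cite{Lang}. The matching is lost when the atom moves, and the preferred direction is reversed on the opposite side of the fiber.

Quadrupole transitions have been driven with nanofiber-guided light \cite{Ray}, and their directionality was calculated by Le Kien, Nic Chormaic, and Busch \cite{source}. They found strong asymmetry for $M'-M=\pm1$ and $\pm2$ and showed that part of it comes from the phase gradient of the field rather than from spin-orbit coupling. Exact unidirectionality appeared in their numerical results as an isolated case, with the atom on the surface of a fiber of radius 123.5 nm. Higher multipoles have been treated by plane-wave decompositions \cite{Corbaton,Lamprianidis,Vazquez}. The directionality was found to grow exponentially with the transverse angular momentum for an evanescent plane wave \cite{Corbaton} and, in simulations up to octupoles, for a waveguide \cite{Lamprianidis}.

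The purpose of this paper is to reach exact unidirectionality without restrictions on the atomic position. We obtain three results. First, a static electric field makes a quadrupole transition exactly unidirectional at any prescribed distance. Second, oscillating fields make its Rabi frequency unidirectional at all positions and for all polarizations simultaneously, which we prove to be impossible for any pure dipole or quadrupole, including the elliptical dipoles of Ref.~\cite{Lang}. Third, raising the multipole order is no substitute, because the exponential growth stops at a limit that we calculate.

Several ingredients are known. A static field induces a dipole amplitude on a forbidden transition \cite{Bouchiat}, and this amplitude interferes with the quadrupole amplitude \cite{Bethune,Hunter}. Crossed static fields cause directional anisotropy in bulk media \cite{Rikken}. One-way cancellation between multipoles is the generalized Kerker effect \cite{Liu}, and circuit emitters obtain a related cancellation from two coupling points \cite{Guimond,Joshi}. What is added here is the existence, uniqueness, and saturation results for a single atom and the exact fiber modes.

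The rest of the paper is arranged as follows. Section~\ref{sec:model} sets up the model. Section~\ref{sec:dir} derives the three results. Section~\ref{sec:est} estimates the required fields, and Sec.~\ref{sec:sum} summarizes. The longer proofs are in the appendixes.

\section{Model}
\label{sec:model}

\subsection{Quadrupole transition in an applied electric field}

We consider two Zeeman sublevels, $|g\rangle=|FM\rangle$ of an $S_{1/2}$ level and $|e\rangle=|F'M'\rangle$ of a $D_{5/2}$ level of an alkali-metal atom. A bias magnetic field along the unit vector $\mathbf b=\hat{\mathbf x}_1\times\hat{\mathbf x}_2$ resolves the transition from all others. For a light field with amplitude $\boldsymbol{\mathcal E}e^{-i\omega t}$, the quadrupole Rabi frequency is $(6\hbar)^{-1}\sum_{ij}\langle e|Q_{ij}|g\rangle\partial_i\mathcal E_j$. Here $\langle e|Q_{ij}|g\rangle=6\hbar C u^{(q)}_{ij}$, where $q=M'-M$ and $C$ is an atomic constant \cite{James,source}. We need
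\begin{equation}
u^{(2)}_{ij}=u_iu_j,\qquad u^{(0)}_{ij}=\frac{3b_ib_j-\delta_{ij}}{\sqrt6},
\end{equation}
with the null vector $\mathbf u=(\hat{\mathbf x}_1-i\hat{\mathbf x}_2)/\sqrt2$.

Let $\boldsymbol{\mathcal F}$ be a real, static or slowly varying electric field at the atom. To first order it adds to $\hbar\Omega$ the amplitude \cite{Bouchiat}
\begin{equation}
\sum_n\bigg[\frac{(\mathbf d_{en}\cdot\boldsymbol{\mathcal E})(\mathbf d_{ng}\cdot\boldsymbol{\mathcal F})}{E_n-E_g}
+\frac{(\mathbf d_{en}\cdot\boldsymbol{\mathcal F})(\mathbf d_{ng}\cdot\boldsymbol{\mathcal E})}{E_n-E_e}\bigg],
\end{equation}
where $\mathbf d=e\mathbf x$ is the dipole operator. We neglect hyperfine and Zeeman shifts in the denominators. The amplitude is then the matrix element of an electronic tensor with ranks 0, 1, and 2. Only rank 2 connects $J=1/2$ to $J'=5/2$, and by the Wigner--Eckart theorem it is proportional to $Q_{ij}$. Hence
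\begin{equation}\label{S}
\Omega=CS,\qquad S=\sum_{ij}u^{(q)}_{ij}(\partial_i+\chi\mathcal F_i)\mathcal E_j ,
\end{equation}
with one constant $\chi$ for all sublevels. Evaluation between the stretched states gives
\begin{equation}\label{chi}
\chi=2e\sum_n w_n\bigg(\frac1{E_n-E_g}+\frac1{E_n-E_e}\bigg).
\end{equation}
Here $w_n=\langle e|x_+|n\rangle\langle n|x_+|g\rangle/\langle e|x_+^2|g\rangle$ with $x_+=x_1+ix_2$. The weights $w_n$ are real and sum to 1, so $\chi$ is real. We assume $C\ne0$ and $\chi\ne0$.

We keep the Stark shifts of the two levels, but take them to be small compared with the Zeeman and hyperfine splittings, so that sublevels are not mixed. Below, ``exact'' refers to this two-level model in the rotating-wave approximation.

\subsection{Nanofiber-guided field}

The fiber lies along $z$ and has radius $a$ and index $n_1$ in a medium of index $n_2$. Let $k=\omega/c$, let $\beta$ be the propagation constant of the HE$_{11}$ mode, and put
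\begin{equation}
\kappa=\sqrt{\beta^2-n_2^2k^2},\qquad v=\kappa/\beta,\qquad \sigma=1+s,
\end{equation}
where $s$ is the usual hybrid-mode parameter (Appendix~\ref{app:mode}). Outside the fiber, the quasicircularly polarized mode with direction $f=\pm1$ and circulation $p=\pm1$ is \cite{Snyder,modes}
\begin{eqnarray}\label{circ}
\mathcal E_x+ip\mathcal E_y&=&\mathcal A\sigma K_2(\kappa r)e^{2ip\varphi}e^{if\beta z},\nonumber\\
\mathcal E_x-ip\mathcal E_y&=&\mathcal A(2-\sigma)K_0(\kappa r)e^{if\beta z},\nonumber\\
\mathcal E_z&=&-if\mathcal AvK_1(\kappa r)e^{ip\varphi}e^{if\beta z}.
\end{eqnarray}
It equals $\boldsymbol{\mathcal E}^{(fx)}+ip\boldsymbol{\mathcal E}^{(fy)}$, where $\xi=x,y$ labels the quasilinearly polarized modes.

Write $c_t=\cosh t$ and $s_t=\sinh t$. For $x>0$, shifting the contour in the standard integral for $K_n$ gives
\begin{equation}
K_n(\kappa r)e^{in\varphi}=\frac12\int_{-\infty}^{\infty}e^{nt-\kappa xc_t+i\kappa ys_t}\,dt .
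\end{equation}
Equations~(\ref{circ}) then become
\begin{equation}\label{int}
\boldsymbol{\mathcal E}^{(f\xi)}=\frac{\mathcal A}2\int_{-\infty}^{\infty}\mathbf e_\xi\,e^{\mathbf G\cdot\mathbf x}\,dt,
\end{equation}
with the Cartesian vectors
\begin{eqnarray}\label{vec}
\mathbf G&=&(-\kappa c_t,\ i\kappa s_t,\ if\beta),\nonumber\\
\mathbf e_x&=&(1+\sigma s_t^2,\ -i\sigma s_tc_t,\ -ifvc_t),\nonumber\\
\mathbf e_y&=&(-i\sigma s_tc_t,\ 1-\sigma c_t^2,\ -fvs_t).
\end{eqnarray}
Unless stated otherwise, the atom is at $(r,0,0)$ with $r\ge a$.

Appendix~\ref{app:mode} shows that every HE$_{11}$ mode has $0<\sigma<v^2<1$. Some of our results need the further conditions
\begin{equation}\label{cond}
ka\sqrt{n_1^2-n_2^2}<2.405,\qquad n_1\le2n_2,
\end{equation}
which hold for all single-mode silica nanofibers. Under these conditions, the same appendix shows that
\begin{equation}\label{P}
P_f(c_t)\equiv1-\sigma+fvc_t+\sigma c_t^2>0,\qquad f=\pm1 .
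\end{equation}

We measure directionality by
\begin{equation}
\eta=\frac{\Gamma_+-\Gamma_-}{\Gamma_++\Gamma_-},\qquad
\Gamma_f=\sum_{\xi}|\Omega^{(f\xi)}|^2 .
\end{equation}
By the golden rule, $\eta$ is also the asymmetry of spontaneous emission into the guided modes \cite{source}. The value $\eta=1$ means that backward light of every polarization is uncoupled while some forward light is coupled.

\section{Directional dependence of the coupling}
\label{sec:dir}

\subsection{Unidirectional coupling at any prescribed distance}
\label{sec:static}

First, we prove the following statement. \emph{Let conditions (\ref{cond}) hold, and take $q=2$, $\mathbf b=\hat{\mathbf y}$, and a static field $\mathcal F\hat{\mathbf x}$. For every $r\ge a$, there is exactly one value $\mathcal F_+$ for which $\eta=1$ and exactly one value $\mathcal F_-$ for which $\eta=-1$.}

Here $\mathbf u=(\hat{\mathbf z}-i\hat{\mathbf x})/\sqrt2$, and Eqs.~(\ref{vec}) give
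\begin{eqnarray}\label{dots}
\mathbf u\cdot(\mathbf G+\chi\boldsymbol{\mathcal F})&=&i(f\beta+\kappa c_t-\chi\mathcal F)/\sqrt2,\nonumber\\
\mathbf u\cdot\mathbf e_x&=&-iP_f(c_t)/\sqrt2 .
\end{eqnarray}
The product $\mathbf u\cdot\mathbf e_y$ is odd in $t$, so neither $y$-polarized mode couples. For the $x$-polarized modes we get
\begin{equation}\label{S2}
S^{(fx)}=\frac{\mathcal A}2\,g_f\,(f\beta+\lambda_f-\chi\mathcal F),
\end{equation}
where
\begin{equation}\label{g}
g_f(r)=\int_0^\infty P_f(c_t)e^{-\kappa rc_t}dt,\qquad
\lambda_f=-\frac{d\ln g_f}{dr}.
\end{equation}
By Eq.~(\ref{P}), $g_f>0$. The backward and forward couplings therefore vanish, respectively, at
\begin{equation}\label{Fpm}
\chi\mathcal F_+=\lambda_--\beta,\qquad \chi\mathcal F_-=\lambda_++\beta ,
\end{equation}
and at no other field. At either value the coupling in the opposite direction has modulus $|\mathcal A|g_\pm|\Delta|/2$, where
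\begin{equation}\label{Delta}
\Delta=2\beta+\lambda_+-\lambda_- .
\end{equation}
Appendix~\ref{app:fw} proves that $\Delta>0$ for all $r\ge a$, which establishes the statement. The electric field alone thus selects the direction, with the magnetic field and the atomic sublevels held fixed.

The rate $\lambda_-$ is $\kappa$ times the mean of $c_t$ under the positive weight in Eq.~(\ref{g}). Its derivative with respect to $r$ is $-\kappa^2$ times the variance. Continued to all $r>0$, it thus decreases strictly from $\infty$ to $\kappa$, and it equals $\beta$ at one distance $r_2$. Without an electric field, the $q=2$ transition is unidirectional only at $r=r_2$, and only if $r_2\ge a$. For $r>r_2$ we have
\begin{equation}\label{Fbound}
0<-\chi\mathcal F_+<\beta-\kappa<n_2k .
\end{equation}
Equation~(\ref{S2}) then shows that the field which removes the backward coupling also increases the forward Rabi frequency.

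The zero is protected by symmetry. The fiber, the atomic position, and both static fields are invariant under $y\to-y$. They are also invariant under $z\to-z$ combined with time reversal. The first symmetry keeps the $y$-polarized modes uncoupled, and the second makes $S^{(fx)}$ real up to a fixed phase. The zero in $\mathcal F$ is simple. Hence sufficiently small corrections with these symmetries, such as tensor Stark mixing, shift $\mathcal F_\pm$ without removing the zero.

\subsection{Unidirectional coupling at all positions}
\label{sec:all}

The field $\mathcal F_+$ depends on $r$. To see whether this can be avoided, consider the most general combination of electric dipole and quadrupole couplings,
\begin{equation}\label{gen}
L=\sum_jd_j\mathcal E_j+\sum_{ij}\Theta_{ij}\partial_i\mathcal E_j .
\end{equation}
Here $d_j$ is a constant complex vector and $\Theta_{ij}$ is a constant complex symmetric traceless tensor. Appendix~\ref{app:dark} proves the following for any fiber. \emph{The coupling $L$ vanishes for both backward HE$_{11}$ modes on a radial segment of nonzero length if and only if}
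\begin{equation}\label{dark}
L={\rm const}\times(\partial_z+i\beta)\mathcal E_z .
\end{equation}

Consequently no pure dipole and no pure quadrupole is unidirectional on an interval of distances, whatever superposition of sublevels is used. A static field does not help within Eq.~(\ref{S}). It gives $d_j=\chi\sum_i\mathcal F_i\Theta_{ij}$, whereas Eq.~(\ref{dark}) requires a diagonal $\Theta_{ij}$ and an imaginary ratio $d_z/\Theta_{zz}$.

Next, we show that oscillating fields supply the missing phase. Take $\mathbf b=\hat{\mathbf z}$ and $q=0$, and apply
\begin{equation}
\boldsymbol{\mathcal F}=\hat{\mathbf z}\,\mathcal F_1\cos\theta,\qquad\theta=\nu t,
\end{equation}
where $t$ now denotes time. A uniform axial field is tangential to the fiber surface and is not distorted by it, so it is the same for every atom. With $\nabla\cdot\boldsymbol{\mathcal E}=0$, Eq.~(\ref{S}) gives at every point outside the fiber
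\begin{equation}\label{Omt}
\Omega(t)=C\sqrt{\tfrac32}\,\big(if\beta+\tfrac23\chi\mathcal F_1\cos\theta\big)\mathcal E_z .
\end{equation}

We also add to the bias field an axial component proportional to $\sin\theta$. We choose $M\ne0$ and levels with different Land\'e factors, so that this component modulates the transition frequency. That frequency becomes $\bar\omega_0+d\Phi/dt$, with
\begin{equation}
\Phi=m\cos\theta+m_2\sin2\theta .
\end{equation}
The index $m$ is set by the magnetic amplitude. The second term is the oscillating part of the quadratic Stark shift, and we allow any value of $m_2$.

In the interaction picture the coupling is $\Omega(t)e^{i\Phi(t)}$. Let $\nu$ be much larger than $|\Omega|$, the linewidth, and $|\omega-\bar\omega_0|$, and let no sideband of another transition be resonant. The resonant Rabi frequency $\bar\Omega$ is then the period average of this coupling. Define
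\begin{equation}
I(m)=\frac1{2\pi}\int_0^{2\pi}e^{i\Phi}d\theta .
\end{equation}
This function is real, because $\theta\to\pi-\theta$ reverses the sign of $\Phi$. It is even, as the shift $\theta\to\theta+\pi$ shows. The average of $e^{i\Phi}\cos\theta$ is $-iI'(m)$, so
\begin{equation}\label{Ombar}
\bar\Omega^{(f)}=iC\sqrt{\tfrac32}\,\big[f\beta I(m)-\tfrac23\chi\mathcal F_1I'(m)\big]\mathcal E_z .
\end{equation}
The bracket depends on neither the atomic position nor the polarization.

The stationary-phase method gives $I(m)=\sqrt{2/\pi m}\,\cos(m-\pi/4)+O(m^{-3/2})$. Hence the entire function $I$ has infinitely many real zeros, and they are isolated. Between two consecutive zeros, the function $I(m)\exp[3\beta m/(2\chi\mathcal F_1)]$ has a nonzero extremum at some $m_*$. At that point
\begin{equation}\label{mstar}
\beta I(m_*)+\tfrac23\chi\mathcal F_1I'(m_*)=0,\qquad I(m_*)\ne0 .
\end{equation}
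We arrive at the second result. \emph{For every $\mathcal F_1\ne0$ and every $m_2$, there is a modulation index $m_*$ for which}
\begin{equation}\label{main}
\bar\Omega^{(-)}=0,\qquad
\bar\Omega^{(+)}=i\sqrt6\,C\beta I(m_*)\,\mathcal E_z
\end{equation}
\emph{at all positions outside the fiber and for all polarizations.}

For quasicircular polarization, $\mathcal E_z$ has no zero outside the fiber, so $\eta=1$ everywhere. Replacing $m_*$ by $-m_*$ gives $\eta=-1$ everywhere. When $m_2$ is negligible, $I=J_0$ and the condition on $m_*$ reads
\begin{equation}\label{J}
J_0(m_*)/J_1(m_*)=2\chi\mathcal F_1/3\beta .
\end{equation}

Only one field component enters Eq.~(\ref{main}), so the local spin of light is irrelevant. The phase gradient, which Ref.~\cite{source} identified as one contribution to the asymmetry, is here its only source. Atoms on opposite sides of the fiber select the same direction. Since Eq.~(\ref{Omt}) uses only $\nabla\cdot\boldsymbol{\mathcal E}=0$ and the factor $e^{if\beta z}$, the result extends to a waveguide of any cross section.

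Equation~(\ref{main}) governs resonant driving and emission on the line at $\bar\omega_0$. It does not make the modulation sidebands unidirectional.

\subsection{Pure multipole transitions of any order}
\label{sec:multi}

Finally, we set $\boldsymbol{\mathcal F}=0$ and ask what is gained by raising the multipole order $l$. An electric $2^l$-pole transition with $M'-M=l$ has the coupling factor
\begin{equation}
S_l=(\mathbf u\cdot\nabla)^{l-1}(\mathbf u\cdot\boldsymbol{\mathcal E}).
\end{equation}
We denote its asymmetry parameter by $\eta_l$. For $\mathbf b=\hat{\mathbf y}$, Eqs.~(\ref{dots}) give $S_l^{(fy)}=0$ and $|S_l^{(fx)}|\propto|B_l^{(f)}|$, with a factor independent of $f$ and
\begin{equation}\label{B}
B_l^{(f)}(r)=\int_0^\infty(1+fvc_t)^{l-1}P_f(c_t)e^{-\kappa rc_t}dt .
\end{equation}
The forward integrand exceeds the modulus of the backward one, so $\eta_l>0$ for all $l$ and $r$.

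Under conditions (\ref{cond}) we can count the unidirectional points. \emph{For odd $l$ there is none. For even $l$, $B_l^{(-)}$ has exactly one zero $r_l>0$, so $\eta_l=1$ at one distance if $r_l\ge a$ and at none otherwise. Moreover, $r_l\to\infty$ as $l\to\infty$.}

For odd $l$, the backward integrand is nonnegative, so $B_l^{(-)}>0$. For even $l$, this gives
\begin{equation}
\frac d{dr}\big[e^{\beta r}B_l^{(-)}\big]=\beta e^{\beta r}B_{l+1}^{(-)}>0 .
\end{equation}
The function $B_l^{(-)}$ is negative for small $r$, where large $c_t$ dominates, and positive for large $r$, where $c_t\simeq1$ dominates. It therefore has exactly one zero. At fixed $r$, the positive contribution from $vc_t<1$ is $O[(1-v)^l]$, while the negative contribution from $vc_t>2$ stays bounded away from zero. Thus $r_l>r$ for all large even $l$.

For $r\to\infty$ at fixed $l$, the point $c_t=1$ dominates Eq.~(\ref{B}), and
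\begin{equation}\label{expo}
\eta_l\to\tanh(2l\,{\rm artanh}\,v).
\end{equation}
This is the exponential law of Ref.~\cite{Corbaton}, and for $l=2$ it is the large-distance limit of Ref.~\cite{source}. At a fixed distance the behavior is different. Appendix~\ref{app:sat} proves the third result. \emph{For any fiber, any $r\ge a$, and any quantization axis $\mathbf b$,}
\begin{equation}\label{sat}
\eta_l=\tanh\bigg(\frac{2\beta r\,b_y}{1+|b_z|}\bigg)+O(1/l)
\end{equation}
\emph{as $l\to\infty$, for both electric and magnetic multipoles.}

For $\mathbf b=\hat{\mathbf y}$, the ratio of the forward and backward rates therefore tends to the finite value $e^{4\beta r}$. Unlike Eq.~(\ref{expo}), the limit does not contain the decay constant $\kappa$. The reason is that high derivatives of the field are controlled by the singularity of its continuation to the fiber axis, and a single evanescent plane wave has no such singularity.

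\section{Estimates of the required fields}
\label{sec:est}

The following estimates are rough and are not used in the proofs. We keep only the lowest $P_{3/2}$ level in Eq.~(\ref{chi}) and take $n_2=1$.

For the $6S_{1/2}$--$5D_{5/2}$ transition of cesium, $E_n-E_g\simeq1.45$ eV and $E_n-E_e\simeq-0.36$ eV, which gives $|\chi|\simeq4$ V$^{-1}$. With $k\simeq9.2\times10^6$ m$^{-1}$, the upper bound $k/|\chi|$ from Eq.~(\ref{Fbound}) is about 2 V/$\mu$m. For the $5S_{1/2}$--$4D_{5/2}$ transition of rubidium, the energy differences are $1.59$ eV and $-0.81$ eV. Then $|\chi|\simeq1.2$ V$^{-1}$, and the bound is about 10 V/$\mu$m.

The modulated scheme has no threshold field, but a weak field costs coupling strength. Relative to the unmodulated $q=0$ transition, the forward Rabi frequency is multiplied by $2|I(m_*)|$. For weak fields and negligible $m_2$, Eq.~(\ref{J}) has a root near the first zero of $J_0$, and this factor is about $0.69|\chi\mathcal F_1|/\beta$. For $2|\chi\mathcal F_1|=3\beta$, the same equation gives $|m_*|\simeq1.43$ and a factor of about 1.1.

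\section{Summary}
\label{sec:sum}

We have shown that a quadrupole transition can be coupled to a nanofiber with $|\eta|=1$. For a single-mode fiber with $n_1\le2n_2$, a static field given by Eq.~(\ref{Fpm}) achieves this at any prescribed distance and in either direction. Among electric dipole and quadrupole couplings, only Eq.~(\ref{dark}) achieves it over a range of distances. Oscillating axial fields realize that coupling on the resonant line, at all positions and for all polarizations. For pure multipoles with $M'-M=l$, the asymmetry at a fixed distance saturates according to Eq.~(\ref{sat}). All these results concern the guided modes, and we have not calculated the emission into radiation modes.

\appendix

\section{Inequalities for the fundamental mode}
\label{app:mode}

Put $U=a\sqrt{n_1^2k^2-\beta^2}$, $W=\kappa a$, $N=\beta/n_2k$, and $\varepsilon=n_1^2/n_2^2$, so that $1<N^2<\varepsilon$ and $v^2=1-N^{-2}$. Define
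\begin{equation}
X=\frac{J_0(U)}{UJ_1(U)},\quad Y=\frac{K_0(W)}{WK_1(W)},\quad \Sigma=\frac1{U^2}+\frac1{W^2}.
\end{equation}
Using $\varepsilon U^{-2}+W^{-2}=N^2\Sigma$, we can write the standard definition of $s$ and the eigenvalue equation \cite{Snyder,modes} as
\begin{equation}
X-Y-\Sigma=\Sigma/s,\qquad \varepsilon X-Y-N^2\Sigma=N^2\Sigma s .
\end{equation}
The HE$_{11}$ branch has $s<0$, and $U$ lies below the first zero of $J_0$. Set $\mu=N^2(1-\sigma)=(1-\sigma)/(1-v^2)>0$. Solving for $X$ and $Y$, and using $U^2\Sigma=(\varepsilon-1)/(N^2-1)$ and $W^2\Sigma=(\varepsilon-1)/(\varepsilon-N^2)$, we find
\begin{eqnarray}\label{rel}
&&\Lambda\equiv U^2X=\frac{\sigma(\mu+1)}{v^2\mu},\qquad \frac YX=\frac{\mu+\varepsilon}{\mu+1},\nonumber\\
&&(1-v^2)W^2Y=\frac{\sigma(\mu+\varepsilon)}{\mu(\varepsilon-N^2)} .
\end{eqnarray}

On the allowed range of $U$, the function $\Lambda=UJ_0(U)/J_1(U)$ decreases from 2 to 0. Hence $\sigma>0$. If $\mu\le1$, then $\sigma\ge v^2$ and Eq.~(\ref{rel}) gives $\Lambda\ge2$, which is impossible. Thus, for every fiber,
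\begin{equation}\label{sig}
1<\mu<N^2,\qquad \Lambda v^2/2<\sigma<v^2 .
\end{equation}

Now define $T(\rho)=\rho K_0(\rho)/K_1(\rho)$. The integrals of $1$, $c_t$, and $c_t^2$ against $e^{-\rho c_t}dt$ over $t>0$ are $K_0$, $K_1$, and $K_0+K_1/\rho$. The Cauchy--Schwarz inequality gives $K_1^2<K_0(K_0+K_1/\rho)$, that is,
\begin{equation}\label{CS}
\rho^2<T^2+T .
\end{equation}
The same inequality says that $(K_0/K_1)'>0$, so $T$ is increasing.

From here on we assume conditions (\ref{cond}), so that $\varepsilon\le4$ and $v^2<3/4$. We first show that $U<2$. The tabulated values $J_0(2)=0.2239$ and $J_1(2)=0.5767$ give $3/4<\Lambda(2)<4/5$. If $U\ge2$, then $X<1/5$, and Eq.~(\ref{rel}) with $\mu>1$ gives $Y<5X/2<1/2$. Also $W^2<2.405^2-4<2$. It follows that $W^2Y^2+Y<1$, which contradicts Eq.~(\ref{CS}) at $\rho=W$. Therefore $U<2$ and
\begin{equation}\label{Lam}
\Lambda>3/4 .
\end{equation}

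By Eqs.~(\ref{sig}) and (\ref{Lam}), $\sigma$ lies between $3v^2/8$ and $v^2$. Because $v^2<3/4$, the concave function $\sigma(1-\sigma)$ exceeds $v^2/4$ at both ends of this interval. Hence $v^2<4\sigma(1-\sigma)$. The quadratics $P_\pm$ thus have negative discriminant, which proves Eq.~(\ref{P}).

Lastly, for $\rho\ge W$ we have $T\ge W^2Y$, and Eqs.~(\ref{rel})--(\ref{Lam}) give
\begin{eqnarray}\label{key}
(1-v^2)T+\sigma&>&\frac{\sigma(\mu+\varepsilon)}{\mu(\varepsilon-\mu)}+\sigma\nonumber\\
&=&\Lambda v^2\bigg[1+\frac{2\mu}{(\mu+1)(\varepsilon-\mu)}\bigg]\nonumber\\
&>&\Lambda v^2\frac{\varepsilon}{\varepsilon-1}>v^2 .
\end{eqnarray}

\section{Positivity of $\Delta$}
\label{app:fw}

Let $\rho=\kappa r\ge W$. Equation~(\ref{g}) gives $g_f=R+fZ$, where
\begin{equation}
R=K_0+\frac{\sigma K_1}\rho=\frac{K_1(T+\sigma)}\rho,\qquad Z=vK_1 .
\end{equation}
Their derivatives with respect to $\rho$ are
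\begin{equation}
R'=-K_1\bigg[1+\frac{\sigma(T+2)}{\rho^2}\bigg],\quad Z'=-vK_1\frac{T+1}\rho .
\end{equation}
From Eq.~(\ref{Delta}),
\begin{equation}
g_+g_-\Delta=2\beta(R^2-Z^2)+2\kappa(ZR'-RZ')=\frac{2\beta K_1^2}{\rho^2}D,
\end{equation}
where
\begin{equation}
D=(T+\sigma)^2+v^2(T^2+T-\sigma)-2v^2\rho^2 .
\end{equation}
Using Eq.~(\ref{CS}), then $T^2<T(T+\sigma)$, and then Eq.~(\ref{key}), we obtain
\begin{eqnarray}
D&>&(T+\sigma)(T+\sigma-v^2)-v^2T^2\nonumber\\
&>&(T+\sigma)\big[(1-v^2)T+\sigma-v^2\big]>0 .
\end{eqnarray}
Since $g_\pm>0$, it follows that $\Delta>0$.

\section{Couplings that vanish on a radial segment}
\label{app:dark}

Choose the $x$ axis along the segment, and insert Eq.~(\ref{int}) into Eq.~(\ref{gen}). Terms odd in $t$ drop out, leaving
\begin{equation}
L^{(f\xi)}=\mathcal A\int_0^\infty\Pi_\xi\,e^{-\kappa rc_t}dt ,
\end{equation}
where
\begin{eqnarray}
\Pi_x&=&(d_x+if\beta\Theta_{xz})(1+\sigma s_t^2)+if\beta v^2\Theta_{xz}c_t^2\nonumber\\
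&&+\kappa c_t(\Theta_{zz}-\Theta_{xx}-ifd_z/\beta)\nonumber\\
&&+\kappa\sigma c_ts_t^2(\Theta_{yy}-\Theta_{xx}),\\
\Pi_y&=&(d_y+if\beta\Theta_{yz})(1-\sigma c_t^2)-if\beta v^2\Theta_{yz}s_t^2\nonumber\\
&&+\kappa c_t(2\sigma c_t^2-1-\sigma)\Theta_{xy}.
\end{eqnarray}
Since $s_t^2=c_t^2-1$, these are polynomials in $c_t$. Each $L^{(f\xi)}$ is a Laplace transform in $r$ and is analytic. If it vanishes on an interval, uniqueness of the Laplace transform forces $\Pi_\xi$ to be the zero polynomial. We treat the even and odd parts in $c_t$ separately and use $0<\sigma<1$.

The even part of $\Pi_x$, evaluated at $c_t=0$, gives $d_x+if\beta\Theta_{xz}=0$, and then $\Theta_{xz}=d_x=0$. The even part of $\Pi_y$, evaluated at $c_t=1$, gives $d_y+if\beta\Theta_{yz}=0$, and then $\Theta_{yz}=d_y=0$. The odd parts give
\begin{equation}
\Theta_{xy}=0,\quad\Theta_{xx}=\Theta_{yy},\quad d_z=-if\beta(\Theta_{zz}-\Theta_{xx}).
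\end{equation}
Set $f=-1$ and use tracelessness and $\nabla\cdot\boldsymbol{\mathcal E}=0$. The result is $L=\tfrac32\Theta_{zz}(\partial_z+i\beta)\mathcal E_z$. Conversely, this coupling vanishes for every field proportional to $e^{-i\beta z}$.

\section{Limit of high multipole order}
\label{app:sat}

We use the modes (\ref{circ}), since $\sum_p|S_l^{(fp)}|^2=2\sum_\xi|S_l^{(f\xi)}|^2$. With $\mathbf x_0=(r,0,0)$, the coupling factors have the generating function
\begin{equation}
\Psi(\tau)=\mathbf u\cdot\boldsymbol{\mathcal E}^{(fp)}(\mathbf x_0+\tau\mathbf u)=\sum_{l\ge1}\frac{S_l^{(fp)}\tau^{l-1}}{(l-1)!}.
\end{equation}
Put $u_p=u_x+ipu_y$. On this complex line,
\begin{equation}
x+ipy=r(1-\tau/\tau_p),\qquad\tau_p=-r/u_p .
\end{equation}
If $u_p=0$, we set $\tau_p=\infty$, and the corresponding singularity is absent.

The ascending series of $K_n$ give the pole terms
\begin{eqnarray}
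K_2e^{2ip\varphi}&=&\frac2{\kappa^2(x-ipy)^2}-\frac{x+ipy}{2(x-ipy)}+\cdots,\nonumber\\
K_1e^{ip\varphi}&=&\frac1{\kappa(x-ipy)}+\cdots .
\end{eqnarray}
The omitted terms, like $K_0$ itself, have the form $h\ln(x^2+y^2)+\tilde h$ with $h$ and $\tilde h$ entire in $x$ and $y$. Therefore
\begin{eqnarray}\label{Psi}
\Psi&=&\frac{\mathcal A\sigma u_{-p}}{\kappa^2r^2}\frac{e^{if\beta u_z\tau}}{(1-\tau/\tau_{-p})^2}+\frac{h_1(\tau)}{1-\tau/\tau_{-p}}\nonumber\\
&&+h_2(\tau)\sum_{p'=\pm}\ln(1-\tau/\tau_{p'})+h_3(\tau),
\end{eqnarray}
with entire functions $h_1$, $h_2$, and $h_3$.

For an entire function $h=\sum_jh^{(j)}\tau^j$, the coefficient of $\tau^{l-1}$ in $h(\tau)(1-\tau/\tau_0)^{-2}$ is
\begin{equation}
\tau_0^{1-l}\sum_{j<l}(l-j)h^{(j)}\tau_0^j=\tau_0^{1-l}\big[l\,h(\tau_0)+O(1)\big].
\end{equation}
The same convolution bounds the coefficients of the other terms of Eq.~(\ref{Psi}) by $O(\tau_*^{-l})$, where $\tau_*=\min_p|\tau_p|$. Hence
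\begin{equation}\label{asym}
\frac{S_l^{(fp)}}{l!}=\frac{\mathcal A\sigma u_{-p}}{\kappa^2r^2}\,\tau_{-p}^{1-l}\,e^{if\beta u_z\tau_{-p}}+O(\tau_*^{-l}/l).
\end{equation}

The identity $2u_i^*u_j=\delta_{ij}-b_ib_j-i\sum_k\epsilon_{ijk}b_k$ gives
\begin{equation}
|u_p|=\frac{1+pb_z}{\sqrt2},\qquad\frac{u_z}{u_p}=\frac{-pb_x+ib_y}{1+pb_z}.
\end{equation}
The nearest singularity thus has $pb_z=|b_z|$, and for it
\begin{equation}
\big|e^{if\beta u_z\tau_p}\big|^2=\exp\bigg(\frac{2f\beta rb_y}{1+|b_z|}\bigg).
\end{equation}
If $b_z=0$, the two singularities are equally near and give the same factor. All other factors in the leading term of Eq.~(\ref{asym}) are independent of $f$, and they are nonzero because $\sigma>0$. Thus $\Gamma_f$ is proportional to this exponential up to a relative error $O(1/l)$, which proves Eq.~(\ref{sat}).

For magnetic multipoles, $\boldsymbol{\mathcal E}$ is replaced by its curl. Direct calculation from Eqs.~(\ref{vec}) gives
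\begin{eqnarray}
\mathbf G\times\mathbf e_x&=&if\beta(1-\sigma)\,\mathbf e_y|_{\sigma\to\sigma'},\nonumber\\
\mathbf G\times\mathbf e_y&=&-if\beta(1-\sigma)\,\mathbf e_x|_{\sigma\to\sigma'},
\end{eqnarray}
with $\sigma'=(v^2-\sigma)/(1-\sigma)$. By Eq.~(\ref{sig}), $\sigma'>0$, so the same proof applies.

\end{document}
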